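# Class formulas for classifying stacks of groups of multiplicative type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The class of the classifying stack of a torus $T$ is known to be inverse to the class of the dual torus when the latter is stably rational. We show that this formula is false in general, and we determine all tori for which it holds, over any field of characteristic zero. The same criterion decides when $\{BT\}\{T\}=1$, and when $\{BA\}=1$ for a finite commutative group scheme $A$. Each of the three formulas forces the classifying stack to be retract rational. For a finite abelian group $A$, we obtain that $\{BA\}=1$ exactly when Noether's problem for $A$ has a positive answer.

## Introduction

**0.1.** Let $k$ be a field of characteristic zero. A linear algebraic $k$-group $G$ has a class $\{BG\}$ in the Grothendieck ring $K_0(\mathrm{Stck}_k)$ of algebraic stacks [Ek1]. In many examples $\{BG\}=1$ when $G$ is finite, and $\{BG\}\{G\}=1$ when $G$ is connected.

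One calls $BG$ *stably rational*, or *retract rational*, if $V/G$ has this property for a generically free representation $V$. The class formulas seem to be related to these properties. For instance, Ekedahl [Ek2] showed that $\{B(\mathbb Z/47)\}\ne1$ over $\mathbb Q$, and $\mathbb Z/47$ is Swan's counterexample to Noether's problem.

**0.2.** Scavia [Sc1] found a torus $T$ of dimension 3 with $\{BT\}\{T\}\ne1$, and a finite group scheme $A$ with $\{BA\}\neq 1$, although $BT$ and $BA$ are stably rational. He points out there that no direct implication between the class formulas and rationality is known.

For tori there is a second candidate formula. Let $T^\circ$ be the torus whose character lattice is dual to that of $T$. If $T^\circ$ is stably rational, then $\{BT\}\{T^\circ\}=1$ [Be, Proposition 3.1]. In general, $BT$ is retract rational if and only if $T^\circ$ is [Sc2, Proposition 6.1].

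**0.3.** This leaves two questions.

(I) Does $\{BT\}\{T^\circ\}=1$ hold for every torus? If not, for which tori does it hold?

(II) What do the class formulas imply about rationality?

We answer (I) completely, and (II) for all groups of multiplicative type.

**0.4.** We state the result, using terminology recalled in §1. Let $A$ be a $k$-group of multiplicative type and $S$ a $k$-torus, with character modules $\hat A$ and $\hat S$. Choose exact sequences of Galois modules
$$0\to C\to P\to \hat A\to0\qquad\text{and}\qquad 0\to\hat S\to P'\to F\to0,\tag{$*$}$$
where $P$ and $P'$ are permutation lattices, $C$ is coflasque and $F$ is flasque. Write $N\sim N'$ if $N\oplus X\cong N'\oplus X$ for some lattice $X$. We prove in Theorem 3.1 that
$$\{BA\}\{S\}=1\quad\Longleftrightarrow\quad C\text{ is invertible and }\ F\oplus P\sim C\oplus P'.$$

**0.5.** This has the following consequences.

(i) For $A=T$ a torus, $\{BT\}\{T^\circ\}=1$ if and only if $C$ is invertible and $C\sim C^\vee$. The formula first fails in dimension 3. It lies strictly between stable rationality and retract rationality of $BT$.

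(ii) If $\{BT\}\{T\}=1$, then $T$ and $BT$ are both retract rational. This formula first fails in dimension 2.

(iii) If $A$ is finite and $\{BA\}=1$, then $BA$ is stably rational. For constant $A$, we have $\{BA\}=1$ if and only if the field $k(x_a:a\in A)^A$ is rational over $k$.

**0.6.** The proof combines two known tools. The first is Ekedahl's invariant [Ek2], which records lattices of algebraic cycles up to direct sums and exists by weak factorization. The second is a cancellation theorem of Oliver [Ol], which turns equalities between these invariants into isomorphisms of tori. The point is that the Picard lattices attached to $BA$ and to $S$ enter with the same sign, so that they cannot cancel each other.

**0.7.** In §1 we collect facts on stacks and lattices, and in §2 we construct the invariant. The criterion is proved in §3 and made explicit for norm tori in §4. In §5 we treat arbitrary connected groups, for which we obtain only a necessary condition. All our obstructions come from the Galois action, so they give nothing over an algebraically closed field.

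## 1. Stacks, tori and lattices

**1.1.** Put $L=\{\mathbb A^1\}$ and $\mathcal M=K_0(\mathrm{Var}_k)[L^{-1}]$. Let $\mathcal F^m\subset\mathcal M$ be the subgroup generated by the elements $\{V\}L^{-i}$ with $\dim V-i\le-m$, and let $\hat{\mathcal M}$ be the completion for this filtration. By [Ek1],
$$K_0(\mathrm{Stck}_k)=\mathcal M[(L^n-1)^{-1}:n\ge1].$$
Hence there is a ring homomorphism $K_0(\mathrm{Stck}_k)\to\hat{\mathcal M}$.

A linear group $H$ is *special* if all its torsors over field extensions of $k$ are trivial. Then $\{H\}$ is a unit in $K_0(\mathrm{Stck}_k)$, and $\{\mathcal X\}=\{H\}\{\mathcal Y\}$ for every $H$-torsor of stacks $\mathcal X\to\mathcal Y$ [Ek1], [Be, §2].

**1.2.** Let $\Gamma=\mathrm{Gal}(\bar k/k)$. A *lattice* is a free abelian group of finite rank on which $\Gamma$ acts continuously. We write $N^\vee$ for the dual of $N$. A lattice $N$ is

- *permutation* if it has a $\Gamma$-stable basis;
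- *stably permutation* if $N\oplus Q_1\cong Q_2$ with $Q_1,Q_2$ permutation;
- *invertible* if it is a direct summand of a permutation lattice;
- *coflasque* if $H^1(U,N)=0$ for all open subgroups $U\subset\Gamma$;
- *flasque* if $N^\vee$ is coflasque.

Permutation lattices are self-dual. Resolutions $(*)$ exist, and they can be chosen over any finite quotient of $\Gamma$ through which the given action factors. For $N$ invertible, $C$ coflasque and $F$ flasque, we have
$$\mathrm{Ext}^1_\Gamma(N,C)=0=\mathrm{Ext}^1_\Gamma(F,N).\tag{1.2.1}$$
See [CS1, §1] and [CS2, §0].

If $\Gamma_0$ is an open normal subgroup and $Q$ is permutation, then $Q^{\Gamma_0}$ is a permutation lattice for $\Gamma/\Gamma_0$. So, in isomorphisms such as $N\oplus Q_1\cong N'\oplus Q_2$, we may take $Q_1$ and $Q_2$ over any finite quotient acting on $N$ and $N'$.

**1.3.** Let $D(N)$ be the torus with character lattice $N$. If $N$ is invertible, then $D(N)$ is special, by Hilbert's Theorem 90.

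In the notation of $(*)$, the torus $S$ is stably rational if and only if $F$ is stably permutation [Vo, §4.7]. It is retract rational if and only if $F$ is invertible [Sal, Theorem 3.14].

The first sequence in $(*)$ gives $D(P)/A=D(C)$. Thus $D(C)\to BA$ is a $D(P)$-torsor, and
$$\{BA\}=\{D(C)\}\,\{D(P)\}^{-1}.\tag{1.3.1}$$
Moreover $D(P)$ is the unit group of an étale algebra, and so is open in a generically free representation of $A$. Therefore $BA$ is stably rational, or retract rational, exactly when $D(C)$ is. In particular $BA$ is stably rational if $C$ is stably permutation, and retract rational if $C$ is invertible.

**1.4.** Let $G$ be a finite group. Two $\mathbb ZG$-lattices lie in the same *genus* if their $p$-adic completions are isomorphic for all $p$. Fix a maximal order $\Lambda$ with $\mathbb ZG\subset\Lambda\subset\mathbb QG$. For a lattice $N$, let $\Lambda N\subset N\otimes\mathbb Q$ be the $\Lambda$-module that it generates. We use three classical theorems.

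**1.4.1. Theorem** (Roiter; see [CR, (31.28)]). *If $N$ and $N'$ lie in the same genus, then $N\oplus\mathbb ZG\cong N'\oplus\mathfrak a$ for some $\mathfrak a$ in the genus of $\mathbb ZG$.*

**1.4.2. Theorem** (Oliver [Ol]; see also [EK, §2]). *Let $\mathfrak a$ lie in the genus of $\mathbb ZG$, and suppose that $\Lambda\mathfrak a$ is stably free over $\Lambda$. Then $\mathfrak a\oplus Q\cong\mathbb ZG\oplus Q$ for some permutation lattice $Q$.*

**1.4.3. Theorem** (Endo and Miyata [EM, Theorems 1.5 and 2.3]). *Let $K/k$ be Galois with group $G$, and let $R^1_{K/k}\mathbb G_m$ be its norm one torus.*

(i) *This torus is retract rational if and only if all Sylow subgroups of $G$ are cyclic. In that case every flasque or coflasque $G$-lattice is invertible.*

(ii) *It is stably rational if and only if all Sylow subgroups are cyclic and $H^4(G,\mathbb Z)\cong\mathbb Z/|G|$.*

**1.5. Lemma.** *If $N\sim N'$, then $N\oplus Q\cong N'\oplus Q$ for some permutation lattice $Q$.*

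*Proof.* Say $N\oplus X\cong N'\oplus X$, and let $G$ be a finite quotient of $\Gamma$ acting on all three lattices. By the Krull–Schmidt theorem over $\mathbb Z_pG$, the lattices $N$ and $N'$ lie in the same genus. Take $\mathfrak a$ as in (1.4.1), and put $Y=N'\oplus X$. Then
$$\mathfrak a\oplus Y\cong\mathbb ZG\oplus N\oplus X\cong\mathbb ZG\oplus Y.$$
Hence $\Lambda\mathfrak a\oplus\Lambda Y\cong\Lambda\oplus\Lambda Y$. Lattices over a maximal order are projective, so $\Lambda\mathfrak a$ is stably free. By (1.4.2), $\mathfrak a\oplus Q'\cong\mathbb ZG\oplus Q'$ with $Q'$ permutation. Now take $Q=\mathbb ZG\oplus Q'$. ∎

## 2. The Picard lattice as a coefficient

**2.1.** Let $\mathcal L$ be the abelian group generated by the isomorphism classes $[N]$ of lattices, with the relations $[N\oplus N']=[N]+[N']$. We impose no relations for non-split exact sequences. Thus $[N]=[N']$ if and only if $N\sim N'$.

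For a smooth projective $k$-variety $X$, let $N_i(X)$ be the group of $i$-dimensional cycles on $\bar X=X\times_k\bar k$, modulo numerical equivalence. It is a lattice. Put
$$\nu(X)=\sum_i[N_i(X)]\,t^i\in\mathcal L[t].$$
The following is a variant of a construction in [Ek2]. We include the proof.

**2.2. Proposition.** *The map $\nu$ extends to a group homomorphism $K_0(\mathrm{Var}_k)\to\mathcal L[t]$ with the following properties.*

(i) *If $\dim V\le d$, then $\nu(V)$ has degree at most $d$. Its coefficient of $t^d$ is the class of the permutation lattice on the $d$-dimensional irreducible components of $\bar V$.*

(ii) *If $x\in K_0(\mathrm{Var}_k)$ has image zero in $\hat{\mathcal M}$, then $\nu(x)=0$.*

*Proof.* By Bittner's consequence of weak factorization [Bi, Theorem 3.1], the group $K_0(\mathrm{Var}_k)$ is generated by the smooth projective varieties, subject to $\{\emptyset\}=0$ and
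$$\{\tilde X\}-\{E\}=\{X\}-\{Z\}.$$
Here $\tilde X$ is the blow-up of $X$ in a smooth centre $Z$, with exceptional divisor $E$. If $Z$ has codimension $r\geq 1$, then
$$N_i(\tilde X)\cong N_i(X)\oplus\bigoplus_{j=1}^{r-1}N_{i-j}(Z),\qquad N_i(E)\cong\bigoplus_{j=0}^{r-1}N_{i-j}(Z).$$
Indeed, the corresponding isomorphisms of Chow groups and their inverses are given by integral correspondences defined over $k$. They therefore respect numerical equivalence and the action of $\Gamma$. So $\nu$ satisfies Bittner's relations. The projective bundle formula for $X\times\mathbb P^1$ also gives $\nu(Lx)=t\,\nu(x)$.

For (i), choose smooth projective models $X_j$ of the $d$-dimensional components of $V$. Then $\{V\}-\sum_j\{X_j\}$ is a combination of varieties of smaller dimension. The assertion is clear for the $X_j$, and we conclude by induction on $d$.

For (ii), extend $\nu$ to $\mathcal M\to\mathcal L[t,t^{-1}]$. By (i), it sends $\mathcal F^m$ to Laurent polynomials of degree at most $-m$. Hence it vanishes on $\bigcap_m\mathcal F^m$. ∎

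**2.3. Definition.** Let $U$ be a smooth, geometrically integral and geometrically unirational quasi-projective $k$-variety. Choose a smooth projective compactification $X$. Let $\mathrm{Div}_\infty$ be the permutation lattice on the prime divisors of $\bar X$ that do not meet $\bar U$. We put
$$c(U)=[\mathrm{Pic}\,\bar X]-[\mathrm{Div}_\infty]\in\mathcal L.$$

**2.4. Proposition.** *The element $c(U)$ depends only on the image of $\{U\}$ in $\hat{\mathcal M}$. For a torus $S$ with a flasque resolution as in $(*)$, we have $c(S)=[F]-[P']$.*

*Proof.* Let $d=\dim U$. The smooth projective unirational variety $\bar X$ is simply connected [Se]. So a numerically trivial line bundle on it is trivial, and $N_{d-1}(X)=\mathrm{Pic}\,\bar X$. Applying (2.2)(i) to $X\setminus U$, we find
$$\nu(U)=[\mathbb Z]\,t^d+c(U)\,t^{d-1}+\text{lower terms}.$$
The first assertion now follows from (2.2)(ii).

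For $U=S$, the sequence
$$0\to\hat S\to\mathrm{Div}_\infty\to\mathrm{Pic}\,\bar X\to0$$
is a flasque resolution [CS1, Proposition 6]. The pushout of $\mathrm{Div}_\infty\leftarrow\hat S\to P'$ is an extension of $F$ by $\mathrm{Div}_\infty$, and also an extension of $\mathrm{Pic}\,\bar X$ by $P'$. Both extensions split, by (1.2.1). Hence $\mathrm{Div}_\infty\oplus F\cong P'\oplus\mathrm{Pic}\,\bar X$. ∎

## 3. Class formulas for groups of multiplicative type

**3.1. Theorem.** *Let $A$ be a $k$-group of multiplicative type and $S$ a $k$-torus, with resolutions $(*)$. The following are equivalent.*

(a) $\{BA\}\{S\}=1$ *in* $K_0(\mathrm{Stck}_k)$.

(b) $\{BA\}\{S\}=1$ *in* $\hat{\mathcal M}$.

(c) *The lattice $C$ is invertible, and $F\oplus P\sim C\oplus P'$.*

*When these conditions hold, $BA$ and $S$ are retract rational.*

*Proof.* Clearly (a) implies (b).

Assume (b). By (1.3.1), the tori $D(C)\times S$ and $D(P)$ have the same class in $\hat{\mathcal M}$. Choose a flasque resolution
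$$0\to C\to P''\to F''\to0.\tag{3.1.1}$$
Since $c(D(P))=-[P]$, Proposition 2.4 gives
$$[F'']-[P'']+[F]-[P']=-[P].\tag{3.1.2}$$
By Lemma 1.5 there is a permutation lattice $Q$ such that
$$F''\oplus F\oplus P\oplus Q\cong P''\oplus P'\oplus Q.$$
The right hand side is permutation, so $F''$ and $F$ are invertible. Since $C$ is coflasque, (3.1.1) splits by (1.2.1). Thus $C$ is invertible and $[F'']-[P'']=-[C]$. Substituting in (3.1.2) gives (c).

Assume (c). By Lemma 1.5,
$$F\oplus P\oplus Q\cong C\oplus P'\oplus Q$$
for some permutation lattice $Q$. In particular $F$ is invertible, and the last assertion of the theorem follows from (1.3). Passing to tori and cancelling the unit $\{D(Q)\}$, we get
$$\{D(F)\}\{D(P)\}=\{D(C)\}\{D(P')\}.$$
Now $D(P')\to S$ is a torsor under the special group $D(F)$, so $\{D(P')\}=\{D(F)\}\{S\}$. Cancelling the unit $\{D(F)\}$ gives $\{D(P)\}=\{D(C)\}\{S\}$. By (1.3.1), this is (a). ∎

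**3.2. Corollary.** *Let $T$ be a torus with a coflasque resolution $0\to C\to P\to\hat T\to0$.*

(i) *We have $\{BT\}\{T^\circ\}=1$ if and only if $C$ is invertible and $C\sim C^\vee$. In that case $BT$ is retract rational.*

(ii) *If $\{BT\}\{T\}=1$, then $T$ and $BT$ are retract rational.*

*Proof.* The dual sequence $0\to\hat T^\vee\to P\to C^\vee\to0$ is a flasque resolution for $T^\circ$. Apply Theorem 3.1 with $S=T^\circ$ and with $S=T$. ∎

**3.2.1.** *Remark.* If $T^\circ$ is stably rational, then $C^\vee\oplus Q_1\cong Q_2$ with $Q_1,Q_2$ permutation. Dualizing gives $C\oplus Q_1\cong Q_2$. So $BT$ is stably rational and the condition in (i) holds. This recovers the known case in (0.2). Conversely, if $BT$ is stably rational, then $F''$ in (3.1.1) is stably permutation and that sequence splits. Hence $C$ is stably permutation, and $T^\circ$ is stably rational.

**3.3. Theorem.** *Let $A$ be a finite commutative group scheme over $k$.*

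(i) *We have $\{BA\}=1$ if and only if $C\sim P$. In that case $BA$ is stably rational.*

(ii) *If $A$ is constant, then $\{BA\}=1$ if and only if $k(x_a:a\in A)^A$ is rational over $k$.*

*Proof.* (i) If $C\sim P$, then $C$ is stably permutation by Lemma 1.5, and hence invertible. So the assertion follows from Theorem 3.1 with $S$ trivial, together with (1.3).

(ii) We use two facts from Lenstra's solution of Noether's problem for abelian groups [Le, Main Theorem and Remark 5.7]. First, the invariant field is rational as soon as it is stably rational. Second, if it is rational and $2^r$ divides the exponent of $A$, then $k(\zeta_{2^r})/k$ is cyclic. The first fact and (i) give one implication.

Conversely, suppose that the invariant field is rational. Write $A=\prod_i\mathbb Z/q_i$ with prime powers $q_i$. By the second fact, all groups $G_i=\mathrm{Gal}(k(\zeta_{q_i})/k)$ are cyclic. Choose coflasque resolutions
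$$0\to C_i\to P_i\to\mu_{q_i}\to0$$
over $G_i$, and take $C=\bigoplus C_i$ and $P=\bigoplus P_i$. Each $C_i$ is invertible by (1.4.3)(i), and $C_i\otimes\mathbb Q\cong P_i\otimes\mathbb Q$.

We claim that $C_i$ and $P_i$ lie in the same genus. Fix $p$, and write $G_i=G'\times G''$, where $G'$ is the Sylow $p$-subgroup. Every permutation $\mathbb Z_pG_i$-module is a sum of modules $\mathcal O[G'/H]$, where $H\subset G'$ and $\mathcal O$ is one of the discrete valuation rings whose product is $\mathbb Z_pG''$. These modules are indecomposable, since their endomorphism rings are local. Their characters are linearly independent, since $G'$ is cyclic. By Krull–Schmidt, a summand of a permutation module is therefore determined by its character. This proves the claim.

Let $G$ be the abelian Galois group of the compositum of the fields $k(\zeta_{q_i})$. By (1.4.1),
$$C\oplus\mathbb ZG\cong P\oplus\mathfrak a$$
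with $\mathfrak a$ in the genus of $\mathbb ZG$. Since $D(C)$ is stably rational and $C$ is invertible, (1.3) shows that $C$ is stably permutation.

The maximal order $\Lambda$ of $\mathbb QG$ is a product of cyclotomic rings. For a subgroup $H$, the module $\Lambda\cdot\mathbb Z[G/H]$ is a product of some of these rings. Hence the components of $\Lambda P$ and $\Lambda C$ have trivial Steinitz classes. The same is then true for $\Lambda\mathfrak a$, so $\Lambda\mathfrak a\cong\Lambda$. By (1.4.2), $\mathfrak a\sim\mathbb ZG$. Thus $C\sim P$, and (i) gives $\{BA\}=1$. ∎

## 4. Norm tori

**4.1.** Let $K/k$ be a finite field extension, $G$ the group of its Galois closure, and $\Omega=\mathrm{Hom}_k(K,\bar k)$. We consider
$$T=R_{K/k}\mathbb G_m/\mathbb G_m,\qquad T^\circ=R^1_{K/k}\mathbb G_m.$$
The character lattice $I$ of $T$ has the flasque resolution
$$0\to I\to\mathbb Z[\Omega]\to\mathbb Z\to0.\tag{4.1.1}$$
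We also fix a coflasque resolution $0\to C\to P\to I\to0$ over $G$.

**4.2. Lemma.** *Let $H\subset G$ be a subgroup of prime order $p$ acting freely on $\Omega$. Let $W$ be its normalizer, and let $\theta:W\to\mathbb F_p^\times$ describe the action of $W$ on $H$.*

(i) *If $\{BT\}\{T\}=1$, then $\theta=1$.*

(ii) *If $\{BT\}\{T^\circ\}=1$, then $\theta^2=1$.*

*Proof.* For a $G$-lattice $N$, let $h(N)$ be the class of the Tate cohomology group $\hat H^0(H,N)$ in the Grothendieck group of finite $\mathbb F_pW$-modules. If $N\sim N'$, then $h(N)=h(N')$, by (1.5) and the last paragraph of (1.2). By duality for Tate cohomology, $h(N^\vee)$ is the dual of $h(N)$. For a $G$-set $Y$ we have
$$\hat H^{-1}(H,\mathbb Z[Y])=0,\qquad\hat H^0(H,\mathbb Z[Y])=\mathbb F_p[Y^H].$$
In particular $h(P)$ is self-dual and $h(\mathbb Z[\Omega])=0$.

Since $\mathbb Z[\Omega]$ is free over $\mathbb ZH$, the sequence (4.1.1) gives $\hat H^i(H,I)\cong\hat H^{i-1}(H,\mathbb Z)$. So $\hat H^0(H,I)=0$, and $\hat H^{-1}(H,I)\cong H$ as a $W$-module. The coflasque resolution now gives an exact sequence
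$$0\to H\to\hat H^0(H,C)\to\hat H^0(H,P)\to0.$$
Therefore
$$h(C)=h(P)+[\theta].\tag{4.2.1}$$

In case (i), Theorem 3.1 gives $\mathbb Z\oplus P\sim C\oplus\mathbb Z[\Omega]$, so $[\theta]=[1]$. In case (ii), Corollary 3.2 gives $C\sim C^\vee$, so $[\theta]=[\theta^{-1}]$. ∎

**4.3. Proposition.** *Suppose that $K/k$ is Galois.*

(i) *We have $\{BT\}\{T\}=1$ if and only if $G$ is cyclic.*

(ii) *We have $\{BT\}\{T^\circ\}=1$ if and only if $T^\circ$ is stably rational.*

*Proof.* If $G$ is cyclic with generator $\sigma$, multiplication by $\sigma-1$ gives the coflasque resolution $0\to\mathbb Z\to\mathbb ZG\to I\to0$. With (4.1.1), condition (3.1)(c) is then immediate. Sufficiency in (ii) is (3.2.1).

Conversely, either formula makes $C$ invertible. Then $T^\circ$ is retract rational, so all Sylow subgroups of $G$ are cyclic by (1.4.3)(i). Let $G_p$ be a nontrivial Sylow $p$-subgroup and $H$ its subgroup of order $p$. The normalizer $N_G(G_p)$ acts on $G_p$ through a group of order prime to $p$, and this group embeds in $\mathrm{Aut}(H)$.

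In case (i), Lemma 4.2 shows that $N_G(G_p)$ centralizes $G_p$. By Burnside's theorem, $G$ has a normal $p$-complement for every $p$. Hence $G$ is nilpotent, and so cyclic.

In case (ii), the normalizer acts on $G_p$ by automorphisms with trivial square. It therefore acts trivially on $H^4(G_p,\mathbb Z)\cong\mathbb Z/|G_p|$. As $G_p$ is abelian, the $p$-primary part of $H^4(G,\mathbb Z)$ consists of the invariants of this action [Sw]. Thus $H^4(G,\mathbb Z)\cong\mathbb Z/|G|$, and (1.4.3)(ii) applies. ∎

**4.4. Examples.** We take $k=\mathbb Q$. Recall that tori of dimension at most 2 are rational [Vo, §4.9].

(1) Let $K=\mathbb Q(\sqrt2,\sqrt3)$. By (4.3)(ii) and (1.4.3), $\{BT\}\{T^\circ\}\ne1$. Here $\dim T=3$, which is minimal by (3.2.1).

(2) Let $K=\mathbb Q(\sqrt[3]2)$. For $p=3$, the character $\theta$ is the sign of $S_3$. So $\{BT\}\{T\}\ne1$, although $T$ is rational and $BT$ is stably rational. Here $\dim T=2$. This is minimal, because a torus of dimension 1 is either split or covered by (4.3)(i).

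(3) Let $K=\mathbb Q(\sqrt[5]2)$. The group $G=C_5\rtimes C_4$ has cyclic Sylow subgroups, so $C$ is invertible and $BT$ is retract rational. But for $p=5$ the character $\theta$ has order 4. Hence $\{BT\}\{T^\circ\}\ne1$.

(4) Let $K=\mathbb Q(\sqrt[11]2)$, so that $G=C_{11}\rtimes C_{10}$. Again $C$ is invertible. The torus $T'=D(C\oplus C^\vee)$ is special and self-dual, so it satisfies both formulas.

We check that $BT'$ is not stably rational. Choose $N$ such that $N\oplus C\oplus C^\vee$ is permutation. Then $N$ is the kernel of a coflasque resolution for $T'$, and $C\oplus C^\vee$ is the cokernel of a flasque resolution of $N$. So if $BT'$ were stably rational, $C\oplus C^\vee$ would be stably permutation, by (1.3). By (4.2.1), $[\theta]+[\theta^{-1}]$ would then be a difference of permutation modules of $C_{10}$ over $\mathbb F_{11}$. In such modules the faithful characters $\theta$ and $\theta^3$ have equal multiplicities. Here their multiplicities are 1 and 0, a contradiction.

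## 5. Arbitrary connected groups

**5.1.** Beyond multiplicative type we have no exact criterion. The first half of the argument in (3.1) still applies, however, and it has an arithmetic consequence.

**5.2. Theorem.** *Let $G$ be a connected linear $k$-group with $\{BG\}\{G\}=1$ in $\hat{\mathcal M}$. Choose an embedding $G\subset GL_n$, and smooth projective compactifications $X$ of $G$ and $Y$ of $GL_n/G$. Then $\mathrm{Pic}\,\bar X\oplus\mathrm{Pic}\,\bar Y$ is stably permutation.*

*If moreover $k$ is a number field, then $G$ satisfies weak approximation, and $G$-torsors satisfy the Hasse principle.*

*Proof.* The map $GL_n/G\to BG$ is a $GL_n$-torsor. So $U=G\times(GL_n/G)$ and $GL_n$ have the same class in $\hat{\mathcal M}$. Both varieties are geometrically unirational. Compactifying $GL_n$ by $\mathbb P^{n^2}$ shows that $c(GL_n)=-[\mathbb Z]$. Compactifying $U$ by $X\times Y$, we get from Proposition 2.4 that
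$$\mathrm{Pic}\,\bar X\oplus\mathrm{Pic}\,\bar Y\oplus\mathbb Z\sim\mathrm{Div}_\infty.$$
Lemma 1.5 gives the first assertion.

In particular $\mathrm{Pic}\,\bar X$ is invertible, so $H^1(k,\mathrm{Pic}\,\bar X)=0$. Over a number field, the dual of this group is an extension of the Tate–Shafarevich group of $G$ by its defect of weak approximation. This is [San, Théorème 9.5], where the restriction on factors of type $E_8$ is removed by [Ch]. Hence both groups vanish. ∎

**5.3.** We do not know whether the retract rationality of $T$ in (3.2)(ii) extends to this setting.

*Problem.* Let $G$ be a connected linear group with $\{BG\}\{G\}=1$. Is the variety $G$ retract rational?
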